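\documentclass[11pt,a4paper]{article}
\usepackage[top=2.1cm,bottom=2.1cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\TK}{\mathrm{T}K}
\newcommand{\Des}{\mathsf{Des}}

\title{A short proof of the balanced subdivision theorem\\ for $K_{s,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strengthening a theorem of Liu and Montgomery, Hou, Jin, Yang and Yang showed that for integers $t\ge s\ge 2$, a $K_{s,t}$-free graph of average degree $d$ has a balanced subdivision of a clique of order $\Omega(d^{\frac{s}{2(s-1)}})$. We give a short, self-contained proof. After a reduction to graphs of polynomially bounded maximum degree, a single construction handles expanders of every density. The argument also reproves Mader's conjecture on $C_4$-free graphs and Thomassen's conjecture on balanced subdivisions.
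\end{abstract}

\section{Introduction}

A \emph{subdivision} $\mathrm{T}J$ of a graph $J$ arises when the edges of $J$ are replaced by internally disjoint paths. Mader \cite{Mader67} proved that large average degree forces a $\TK_k$. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS1,KS2} showed that average degree $O(k^2)$ is enough. Complete bipartite graphs show that this order is optimal, and Mader \cite{Mader99} conjectured that $O(k)$ is enough for $C_4$-free graphs. Following work of K\"uhn and Osthus \cite{KO}, Liu and Montgomery \cite{LM17} proved this conjecture. More generally, they found a subdivided clique of order $\Omega(d^{\frac{s}{2(s-1)}})$ in every $K_{s,t}$-free graph of average degree $d$.

\subsection{Balanced subdivision}

A subdivision is \emph{balanced} if all its paths have the same length. When that length is $\ell$, we denote it by $\mathrm{T}J^{(\ell)}$. Thomassen \cite{Tho} conjectured that large average degree forces a balanced $\TK_k$, and Liu and Montgomery \cite{LM23} confirmed this. Wang \cite{Wang} obtained a nearly quadratic bound. The quadratic bound is due to Luan, Tang, Wang and Yang \cite{LTWY} and to Gil Fern\'andez, Hyde, Liu, Pikhurko and Wu \cite{GHLPW}, and \cite{LTWY} also gives a linear bound for $C_4$-free graphs. Hou, Jin, Yang and Yang then proved the balanced version of the theorem of \cite{LM17}.

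\begin{theorem}[\cite{HJYY}]\label{thm:main}
Given integers $t\ge s\ge2$, there is $c=c(s,t)>0$ such that, whenever $d>0$, each $K_{s,t}$-free graph of average degree $d$ has a balanced subdivision of a clique on at least $cd^{\frac{s}{2(s-1)}}$ vertices.
\end{theorem}

The proof in \cite{HJYY} passes to a sublinear expander and treats three ranges of its density separately. Two of the ranges have their own constructions of branch vertices and of length-adjusting gadgets. The sparsest range is quoted from \cite{Wang}, which builds on the machinery of \cite{LM23}. We give a proof that uses none of these results. We prove the following form of the theorem, whose second alternative allows an induction.

\begin{theorem}\label{thm:ind}
Given integers $t\ge s\ge 2$, there is $C=C(s,t)$ with the following property. Let $k$ be a positive integer and $G$ a graph of average degree $d$ such that at least one of the following holds.
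\begin{enumerate}[label={\rm(\textbf{A\arabic*})}]
\item\label{A1} $G$ is $K_{s,t}$-free and $d^{\frac{s}{s-1}}\ge Ck^2$.
\item\label{A2} $d\ge Ck^3$.
\end{enumerate}
Then $G$ contains a balanced $\TK_k$.
\end{theorem}

Theorem \ref{thm:main} follows with $c=1/(2\sqrt C)$. Indeed, $k=\lceil cd^{\frac{s}{2(s-1)}}\rceil$ either equals $1$ or satisfies \ref{A1}.

\subsection{Ideas and organization}

The main difficulty in \cite{LM23,HJYY} is to build new gadgets after many vertices have been used, since deleting these vertices may destroy the expansion of small sets. We avoid it as follows. First we reduce to graphs of maximum degree at most $d^4$. There we choose a subgraph $H$ that maximizes a weighted density, so that small subgraphs of $H$ are noticeably sparser than $H$. The used vertices meet very few edges, so what remains is almost as dense as $H$. By the density gap, a minimal dense subgraph of the remainder expands on all small sets. We call it a \emph{core}, and we build every gadget from a new core.

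The second simplification concerns the branch vertices. Each is the root of a tree with $10k$ branches, whose size depends only on the ratio $|H|/k^2$. These trees fit disjointly into $H$ at every density. We reserve only their vertices with many descendants, and one count shows that half of the roots stay usable to the end.

Several ingredients come from earlier work. The extremal choice of $H$ and the connection lemma follow Koml\'os and Szemer\'edi \cite{KS1,KS2}. The dichotomy between bounded degree and a subdivision of a denser graph goes back at least to K\"uhn and Osthus \cite{KO}; see also \cite{GH}. Liu and Montgomery \cite{LM17,LM23} introduced units, the discarding of overused branch vertices, limited contact with successive shortest paths, and adjusters made from shortest cycles. Our trees are a variant of their units. Chaining adjusters until their length reaches a prescribed window is also done in \cite{GHLPW}. Dragani\'c \cite{Dra} has recently separated local from global expansion in another way, under a degree condition that grows slowly with the order of the graph.

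Section \ref{sec:pre} collects two elementary tools and deduces Theorem \ref{thm:ind} from Lemmas \ref{lem:reduce} and \ref{lem:bounded}. These lemmas are proved in Section \ref{sec:proofs}, and Section \ref{sec:end} contains some remarks.

\section{Preliminaries}\label{sec:pre}

We write $|G|$, $e(G)$, $d(G)$, $\delta(G)$ and $\Delta(G)$ for the order, size, and average, minimum and maximum degree of $G$. Thus a path $P$ has length $e(P)$. For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N_G[X]=X\cup N_G(X)$. The ball of radius $r$ about $v$ in $G$ is $B^r_G(v)$. For sets $X,Y$, possibly overlapping, $e_G(X,Y)$ counts the pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. The \emph{depth} of a rooted tree is the largest distance from its root. Every vertex counts as a descendant and an ancestor of itself.

\subsection{Koml\'os--Szemer\'edi expander and its cores}\label{sub:KS}

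Let $\phi\colon[1,\infty)\to(0,1]$ be non-increasing, and let $G$ be a graph with at least one edge. Choose a nonempty subgraph $H\subseteq G$ for which
\[
a:=\frac{e(H)}{(2-\phi(|H|))\,|H|}
\]
is as large as possible. Then $a\ge d(G)/4$, and
\begin{equation}\label{eq:max}
e(J)\le (2-\phi(|J|))\,a|J|\quad\text{for every nonempty subgraph }J\subseteq H.
\end{equation}

\begin{definition}[Core]
For $0\le\theta\le1$, a nonempty subgraph $K\subseteq H$ is a \emph{$\theta$-core} if every set $X\subseteq V(K)$ meets at least $(2-\theta)a|X|$ edges of $K$. In particular, $\delta(K)\ge a$.
\end{definition}

\begin{lemma}\label{lem:KS}
Let $0\le\theta\le1$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{KS1} $H$ is a $\phi(|H|)$-core.
\item\label{KS2} Every nonempty $J\subseteq H$ with $e(J)\ge(2-\theta)a|J|$ contains a $\theta$-core.
\item\label{KS3} If $K$ is a $\theta$-core, $\emptyset\ne X\subseteq V(K)$ and $y=|N_K[X]|$, then $|N_K(X)|\ge(\phi(y)-\theta)y/2$.
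\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:max} and monotonicity, $e(H-X)\le(2-\phi(|H|))a|H-X|$ for every $X$. Subtracting this from $e(H)$ gives \ref{KS1}. For \ref{KS2}, take a nonempty $K\subseteq J$ of least order with $e(K)\ge(2-\theta)a|K|$, and subtract in the same way. For \ref{KS3}, every edge of $K$ meeting $X$ lies inside $N_K[X]$, so \eqref{eq:max} gives $(2-\theta)|X|\le(2-\phi(y))y$. Hence
\[
2|N_K(X)|\ge(2-\theta)(y-|X|)\ge(\phi(y)-\theta)y.\qedhere
\]
\end{proof}

\subsection{$K_{s,t}$-free graphs}

We use the K\H{o}v\'ari--S\'os--Tur\'an bound in the following form.

\begin{lemma}[\cite{KST}]\label{lem:KST}
If $G$ is $K_{s,t}$-free and $X,Y\subseteq V(G)$, then $e_G(X,Y)\le t|X||Y|^{1-1/s}+s|Y|$.
\end{lemma}

\begin{proof}
Let $d_y$ be the number of neighbors of $y$ in $X$. Any $s$ vertices have fewer than $t$ common neighbors, so $\sum_{y\in Y}\binom{d_y}{s}\le t\binom{|X|}{s}$. Thus $\sum_{y\in Y}\max\{0,d_y-s\}^s\le t|X|^s$, and H\"older's inequality gives the result.
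\end{proof}

\subsection{Main tools and overview}

From now on $s$ and $t$ are fixed, and $C$ is sufficiently large in terms of them. Each of \ref{A1} and \ref{A2} implies
\begin{equation}\label{eq:dk}
d\ge\sqrt C\,k.
\end{equation}
The first lemma bounds the maximum degree, and the second finds the subdivision under that bound.

\begin{lemma}\label{lem:reduce}
Let $k$ be a positive integer and $G$ a graph of average degree $d\ge 8k$, no subgraph of which has larger average degree. Then $G$ contains one of the following:
\begin{enumerate}[label={\rm(\arabic*)}]
\item a $\TK_k^{(2)}$;
\item a $\mathrm{T}J^{(2)}$ for some graph $J$ with $|J|<|G|$ and $d(J)\ge d^3/4$;
\item a bipartite subgraph $G'$ with $d(G')\ge d/4$ and $\Delta(G')\le d^4$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bounded}
Suppose that a bipartite graph $G$, a number $d$ and a positive integer $k$ satisfy \ref{A1} or \ref{A2}. If $d(G)\ge d/4$ and $\Delta(G)\le d^4$, then $G$ contains a balanced $\TK_k$.
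\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Fix $k$ and let $G$ be a counterexample of least order. A subgraph of larger average degree would be a smaller counterexample, so Lemma \ref{lem:reduce} applies by \eqref{eq:dk}. Its first outcome is a balanced $\TK_k$, and its third outcome yields one by Lemma \ref{lem:bounded}. In the second outcome, $d(J)\ge d^3/4\ge Ck^3$. By the minimality of $G$, the graph $J$ contains a $\TK_k^{(\ell)}$ for some $\ell$, and then $G$ contains a $\TK_k^{(2\ell)}$. Each outcome gives a contradiction.
\end{proof}

\section{Proofs of Lemmas \ref{lem:reduce} and \ref{lem:bounded}}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:reduce}}

\begin{proof}
Let $Z$ be the set of vertices of degree greater than $d^4$, so that $|Z|\le|G|/d^3$. Let $A$ be the set of vertices outside $Z$ with at least $k$ neighbors in $Z$.

Suppose that $|A|\ge|G|/8$. Start with the edgeless graph $J$ on $Z$ and consider the vertices $x\in A$ in turn. If two neighbors of $x$ in $Z$ are not yet adjacent in $J$, join one such pair and assign $x$ to the new edge. The assigned vertices show that $G$ contains a $\mathrm{T}J^{(2)}$. If some $x$ is not assigned, then $J$ contains $K_k$ and (1) holds. Otherwise $d(J)=2|A|/|Z|\ge d^3/4$ and (2) holds.

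Now suppose that $|A|<|G|/8$, so that $|A\cup Z|\le|G|/4$. The number of edges meeting $Z$ is at most
\[
e(G[A\cup Z])+k|G|\le d|A\cup Z|/2+k|G|\le d|G|/4=e(G)/2.
\]
Hence $G-Z$ has a bipartite subgraph with at least $e(G)/4$ edges, and (3) holds.
\end{proof}

\subsection{Expansion after deleting vertices}

For the rest of this section, let $G,d,k$ be as in Lemma \ref{lem:bounded}. Take $H$ and $a$ as in Subsection \ref{sub:KS}, with
\[
p:=100s\qquad\text{and}\qquad \phi(y):=\min\big\{1,(k^2/y)^{1/(2p)}\big\}.
\]
Write $n=|H|$. By \eqref{eq:dk}, we have $a\ge d/16\ge\sqrt C\,k/16$.

\begin{lemma}\label{lem:start}
If $K\subseteq H$ has $\delta(K)\ge a$, and $X\subseteq V(K)$ has $|X|\ge a/2$, then $|N_K[X]|\ge\sqrt C\,k^2$.
\end{lemma}

\begin{proof}
Under \ref{A2}, already $|X|\ge d/32\ge\sqrt C\,k^2$. Under \ref{A1}, put $Y=N_K[X]$. Lemma \ref{lem:KST} gives $a|X|\le e_K(X,Y)\le t|X||Y|^{1-1/s}+s|Y|$. One of the last two terms is at least $a|X|/2$, so
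\[
|Y|\ge\min\left\{\Big(\frac a{2t}\Big)^{\frac s{s-1}},\ \frac{a^2}{4s}\right\}\ge\frac{Ck^2}{(32t)^2}\ge\sqrt C\,k^2.\qedhere
\]
\end{proof}

In particular, $n\ge\sqrt C\,k^2$. Let $m$ be the largest even integer with $k^2m^p\le n$. By the choice of $C$, \emph{we may assume that $m$ is as large as we wish in terms of $s$ and $t$}. We have
\begin{equation}\label{eq:m}
k^2m^p\le n<k^2(2m)^p\qquad\text{and}\qquad(2m)^{-1/2}\le\phi(n)\le m^{-1/2}.
\end{equation}
Set
\[
\ell:=m^3,\qquad M:=m^7,\qquad D:=k^2m^9.
\]
We shall find a $\TK_k^{(\ell)}$ in $H$. From now on, \emph{core} means $2m^{-1/2}$-core. We need three facts: large sets are joined by short paths, cores survive deletions, and balls in cores grow.

\begin{lemma}\label{lem:connect}
If $X,Y,W\subseteq V(H)$ and $|X|,|Y|\ge\max\{m|W|,k^2\}$, then $H-W$ contains a path of length at most $m$ with one end in $X$ and the other in $Y$.
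\end{lemma}

\begin{proof}
Every nonempty set $B$ with $|B|\le n/2$ satisfies $|N_H(B)|\ge2m^{-2/3}|B|$. This is clear if $|N_H[B]|\ge3n/4$. Otherwise it follows from Lemma \ref{lem:KS}\ref{KS1} and \ref{KS3}, because \eqref{eq:m} gives
\[
\phi(3n/4)-\phi(n)=\big((4/3)^{1/(2p)}-1\big)\phi(n)\ge4m^{-2/3}.
\]
Let $B_r$ be the set of vertices within distance $r$ of $X\setminus W$ in $H-W$. Then $|B_r|\ge|X|/2$, so $|W|\le m^{-2/3}|B_r|$. Thus $|B_{r+1}|\ge(1+m^{-2/3})|B_r|$ as long as $|B_r|\le n/2$. Since $(1+m^{-2/3})^{m/2}k^2/2>n$ by \eqref{eq:m}, we get $|B_{m/2}|>n/2$. The same holds for $Y$, so the two sets obtained intersect.
\end{proof}

\begin{lemma}\label{lem:core}
If $W\subseteq V(H)$ and $|W|\le3D$, then $H-W$ contains a core.
\end{lemma}

\begin{proof}
It suffices to show that $W$ meets at most $an/m$ edges of $H$. Then $e(H-W)\ge(2-2m^{-1/2})an$ by \eqref{eq:m}, and Lemma \ref{lem:KS}\ref{KS2} applies.

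If $d\le m^{30}$, then $W$ meets at most $|W|d^4\le3k^2m^{129}\le n/m$ edges. So let $d>m^{30}$. Under \ref{A2}, we have $m|W|\le3k^2m^{10}\le3(d/C)^{2/3}d^{1/3}\le a$, and $W$ meets at most $|W|n\le an/m$ edges. Under \ref{A1}, we have $k^{2-2/s}\le d$, while $n^{1/s}\ge k^{2/s}m^{100}$. Lemma \ref{lem:KST} therefore gives
\[
e_H(W,V(H))\le\big(3tk^{2-2/s}m^{-91}+s\big)n\le(3t+s)\,dn/m^{30}\le an/m.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:grow}
Let $K$ be a core, $v\in V(K)$ and $S\subseteq V(H)\setminus\{v\}$. Suppose that
\begin{equation}\label{eq:contact}
\big|S\cap N_K\big(B^{r-1}_{K-S}(v)\big)\big|\le10kr\quad\text{for every }r\ge1.
\end{equation}
Then $|B^m_{K-S}(v)|\ge D$.
\end{lemma}

\begin{proof}
Fix an absolute constant $r_0\ge2$ such that $r^9+r^{17/2}/4-10(r+1)\ge(r+1)^9$ for all $r\ge r_0$. Write $B_r=B^r_{K-S}(v)$. By \eqref{eq:contact},
\begin{equation}\label{eq:step}
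|B_{r+1}|\ge|N_K[B_r]|-10k(r+1).
\end{equation}
Hence $|B_1|\ge a-10k\ge a/2$, and Lemma \ref{lem:start} gives $|B_{r_0}|\ge|B_2|\ge\sqrt C\,k^2-20k\ge k^2r_0^9$.

We show by induction that $|B_r|\ge k^2r^9$ for $r_0\le r\le m$. Assume this for some $r<m$, and put $y=|N_K[B_r]|$. If $y>2D$, then \eqref{eq:step} gives $|B_{r+1}|\ge D\ge k^2(r+1)^9$. Otherwise $\phi(y)\ge(2m^9)^{-1/(2p)}\ge4m^{-1/2}$. Since $y\ge k^2r^9$ and the function $y\phi(y)$ is increasing, Lemma \ref{lem:KS}\ref{KS3} yields
\[
|N_K(B_r)|\ge y\phi(y)/4\ge k^2r^{9-9/(2p)}/4\ge k^2r^{17/2}/4.
\]
Now \eqref{eq:step} and the choice of $r_0$ give $|B_{r+1}|\ge k^2(r+1)^9$.
\end{proof}

Taking $S=\emptyset$ in a core given by Lemma \ref{lem:core}, and deleting leaves from a breadth-first search tree, we obtain the following.

\begin{corollary}\label{cor:tree}
If $|W|\le3D$ and $q\le D$ is a positive integer, then $H-W$ contains a rooted tree with $q$ vertices and depth at most $m$.
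\end{corollary}

\subsection{Building units}

\begin{definition}[Unit]
A \emph{unit} is a rooted tree of depth at most $4m$ whose root has exactly $10k$ children, each with exactly $M$ descendants. The subtrees at these children are its \emph{branches}.
\end{definition}

\begin{lemma}\label{lem:unit}
The graph $H$ contains $2k$ vertex-disjoint units whose roots lie in the same part of its bipartition.
\end{lemma}

\begin{proof}
We find the units one at a time. Let $W$ be the vertex set of those already found, so $|W|\le21k^2M$. By Corollary \ref{cor:tree}, we can greedily choose a family $\mathcal T$ of $2k^2m^2$ disjoint rooted trees in $H-W$, each with $M$ vertices and depth at most $m$. They cover $2D$ vertices. By Lemma \ref{lem:core}, some core $K$ avoids both $W$ and all these trees. As $K$ has an edge, it has a vertex $v$ in the required part.

We choose paths $P_1,\dots,P_{10k}$ starting at $v$ and distinct trees $T_1,\dots,T_{10k}\in\mathcal T$ in turn. At step $i$, put
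\[
S_i=\bigcup_{j<i}V(P_j)\setminus\{v\},\qquad W_i=W\cup S_i\cup\bigcup_{j<i}V(T_j),
\]
and let $Y_i$ be the set covered by the trees of $\mathcal T$ not yet chosen. Let $P_i$ be a shortest path from $v$ to $Y_i$ in $H-W_i$, and let $T_i$ be the tree in which it ends.

We check inductively that $P_i$ exists and has length at most $2m$. For all $j\le i$ we have $K-S_i\subseteq H-W_j$. So if $j<i$, each vertex of $P_j$ in $N_K(B^{r-1}_{K-S_i}(v))$ is within distance $r$ of $v$ in $H-W_j$. Since $P_j$ is a shortest path in that graph, there are at most $r$ such vertices. Thus $S_i$ satisfies \eqref{eq:contact}, and $X=B^m_{K-S_i}(v)$ has at least $D$ vertices by Lemma \ref{lem:grow}. Also $|Y_i|\ge D$ and $|W_i|\le21k^2M+10k(2m+M)\le D/m$. Lemma \ref{lem:connect} joins $X$ to $Y_i$ by a path of length at most $m$ in $H-W_i$, as needed.

Each $P_i$ meets $Y_i$ only in its last vertex and avoids $W_i$. Hence the graphs $(P_i-v)\cup T_i$ are disjoint trees, each with at least $M$ vertices. The union of all the $P_i$ and $T_i$, rooted at $v$, is therefore a tree of depth at most $4m$ in which $v$ has $10k$ children. Deleting leaves from it gives a unit in $H-W$.
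\end{proof}

\subsection{Building adjusters}

\begin{definition}[Open vertex]
Let $z\in W\subseteq V(H)$. We call $z$ \emph{open for $W$} if the ball of radius $7m$ about $z$ in $H-(W\setminus\{z\})$ has at least $D$ vertices.
\end{definition}

A vertex that is open for $W$ is open for every subset of $W$ containing it. Applying Lemma \ref{lem:connect} to the two balls gives the following.

\begin{corollary}\label{cor:open}
If $|W|\le D/m$ and distinct vertices $y,z$ are open for $W$, then $H$ has a $(y,z)$-path of length at most $15m$ with no internal vertex in $W$.
\end{corollary}

The next lemma extends a path from an open vertex to another open vertex, with a choice of lengths.

\begin{lemma}\label{lem:adjust}
Let $|W|\le k^2m^6$, and let $z$ be open for $W$. Then there are a set $U\subseteq V(H)\setminus W$ with $|U|\le3\ell$ and a vertex $y\in U$, open for $W\cup U$, with the following property. For every integer $q\in[\ell-23m,\ell]$ with the same parity as the $(z,y)$-paths of $H$, the graph $H[U\cup\{z\}]$ contains a $(z,y)$-path of length $q$.
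\end{lemma}

\begin{proof}
A \emph{$j$-adjuster} is a triple $(U,y,\lambda)$, where $U\subseteq V(H)\setminus W$ and $y\in U\cup\{z\}$, such that:
\begin{enumerate}[label={\rm(\textbf{B\arabic*})}]
\item\label{B1} $y$ is open for $W\cup U$;
\item\label{B2} $|U|\le2\lambda$ and $\lambda\le16mj$;
\item\label{B3} $H[U\cup\{z\}]$ contains $(z,y)$-paths of lengths $\lambda,\lambda-2,\dots,\lambda-2j$.
\end{enumerate}
Thus $(\emptyset,z,0)$ is a $0$-adjuster.

\begin{claim}\label{cl:extend}
If $(U,y,\lambda)$ is a $j$-adjuster with $\lambda<\ell$, then there is a $(j+1)$-adjuster $(U',y',\lambda')$ with $\lambda<\lambda'\le\lambda+16m$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:extend}]
By \ref{B1}, there is a tree $T$ rooted at $y$, with exactly $D$ vertices and depth at most $7m$, that meets $W\cup U$ only in $y$. By Lemma \ref{lem:core}, some core $K$ avoids $W\cup U\cup V(T)$. Let $\Gamma$ be a shortest cycle of $K$, of length $2h$. We have $2h\le m$. Otherwise, as $\delta(K)\ge a\ge k+2$, a ball of radius $m/2$ in $K$ would have at least $(k+1)^{m/2}\ge k^22^{m/2-2}>n$ vertices.

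Choose $v_1,v_2$ dividing $\Gamma$ into arcs of lengths $h-1$ and $h+1$, and put $W'=W\cup U\cup V(\Gamma)$. Then $|W'|\le D/m$, and $T$ shows that $y$ is open for $W'$. Distances along a shortest cycle agree with distances in $K$. So for each $i$, at most $2r$ vertices of $\Gamma-v_i$ are within distance $r$ of $v_i$ in $K$. Lemma \ref{lem:grow} with $S=V(\Gamma)\setminus\{v_i\}$ now shows that $v_i$ is open for $W'$.

Let $Q$ be a shortest path from $\{v_1,v_2\}$ to $y$ with no internal vertex in $W'$. By Corollary \ref{cor:open}, it exists and $e(Q)\le15m$. By symmetry, assume that it starts at $v_1$. Put $S=V(\Gamma\cup Q)\setminus\{v_2\}$. Suppose that an internal vertex $w$ of $Q$ lies in $N_K(B^{r-1}_{K-S}(v_2))$. Then some $(v_2,w)$-path of length at most $r$ has no internal vertex in $W'\cup V(Q)$. By the minimality of $Q$, the vertex $w$ is among the first $r$ internal vertices of $Q$. Counting also the vertices of $\Gamma$, and noting that $y\notin V(K)$, we get
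\[
\big|S\cap N_K\big(B^{r-1}_{K-S}(v_2)\big)\big|\le3r.
\]
By Lemma \ref{lem:grow}, $v_2$ is open for $W'\cup V(Q)$.

Set $U'=U\cup(V(\Gamma\cup Q)\setminus\{y\})$, $y'=v_2$ and $\lambda'=\lambda+e(Q)+h+1$. We have just checked \ref{B1}. Since $|U'\setminus U|=2h+e(Q)-1\le2(\lambda'-\lambda)$ and $\lambda'-\lambda\le16m$, \ref{B2} holds. Extending each old path by $Q$ and either arc of $\Gamma$ gives \ref{B3}.
\end{proof}

Apply the claim until $\lambda\ge\ell$ for the first time. Then $y\in U$ and $\lambda\le\ell+16m$, so $|U|\le3\ell$. By \ref{B2}, we have $2j\ge m^2/8\ge39m$. Hence $\lambda-2j\le\ell-23m$, and \ref{B3} supplies all the required lengths.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bounded}}

\begin{proof}
Let $F$ be the union of the $2k$ units from Lemma \ref{lem:unit}, so $|F|\le21k^2M$. For vertices $x,y$ of the same unit, let $F[x,y]$ be the path between them in $F$. For $X\subseteq V(H)$, let $\Des(X)$ be the set of all descendants in $F$ of vertices of $X\cap V(F)$.

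Call a vertex of $F$ \emph{heavy} if it has at least $m^3$ descendants, and let $Z$ be the set of heavy vertices. All roots are heavy, as are all ancestors of heavy vertices. Each vertex has at most $4m+1$ ancestors, so
\[
|Z|\le(4m+1)|F|/m^3\le105k^2m^5.
\]
Let $\mathcal P$ be a maximal family of paths in $H$ subject to the following rules.
\begin{enumerate}[label={\rm(\textbf{C\arabic*})}]
\item\label{C1} Each path has length $\ell$, joins two roots, and has no root as an internal vertex.
\item\label{C2} The paths are internally disjoint and join distinct pairs of roots.
\item\label{C3} For each path, the set $X$ of its internal vertices satisfies $|\Des(X)|\le3M$.
\end{enumerate}
Let $I$ be the set of all internal vertices of these paths, and put $W=Z\cup I$. As $|\mathcal P|\le2k^2$, we have $|I|\le2k^2\ell$ and $|\Des(I)|\le6k^2M$. In particular, $|W|\le106k^2m^5$.

For $U\subseteq V(H)\setminus W$, call a root \emph{$U$-good} if its unit has a heavy vertex $z\notin\Des(I)$ that is open for $W\cup U$. We call $z$ a \emph{witness}. The path in $F$ from the root to a witness lies in $Z\setminus I$. Every $U$-good root is also $\emptyset$-good.

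\begin{claim}\label{cl:good}
If $U\subseteq V(H)\setminus W$ and $|U|\le6k\ell$, then at least $k$ roots are $U$-good.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:good}]
We have $|W\cup U|\le k^2m^6$. By Corollary \ref{cor:tree}, the graph $H'=H-(W\cup U)$ contains a tree $T$ with $D$ vertices and depth at most $m$. Let $E$ be the set of vertices of $H$ that are not joined to $T$ by a path of length at most $m$ in $H'$. Then $|E|<k^2M$, since otherwise Lemma \ref{lem:connect} would give such a path from $E$.

As $U$ has no heavy vertex, $|\Des(U)|\le6k\ell m^3\le k^2M$. So $E\cup\Des(I\cup U)$ has at most $8k^2M$ vertices. Each of the $2k$ units has more than $10kM$ vertices, so at least $k$ of them contain a vertex $x$ outside this set.

Given such an $x$, let $z$ be the last heavy vertex on the path from its root to $x$. This path avoids $I\cup U$. Therefore $z\notin\Des(I)$, and $F[z,x]$ meets $W\cup U$ only in $z$. Going from $z$ to $x$, then to $T$, and then within $T$, we reach every vertex of $T$ in at most $4m+m+2m$ steps without returning to $W\cup U$. So $z$ is open for $W\cup U$, and it is a witness.
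\end{proof}

For each $\emptyset$-good root $u$, choose a witness $z_u$, and apply Lemma \ref{lem:adjust} to $W$ and $z_u$ to obtain $U_u$ and $y_u$. The sets $U_u$ may overlap. Their union $U$ is disjoint from $W$ and has at most $6k\ell$ vertices, so at least $k$ roots are $U$-good. It remains to show that every two $U$-good roots are joined by a path of $\mathcal P$, as these paths then give a $\TK_k^{(\ell)}$.

Suppose that distinct $U$-good roots $u,v$ are not so joined, and let $z$ be a witness that $v$ is $U$-good. Both $y_u$ and $z$ are open for $W\cup U_u$, and they are distinct because $y_u\notin W$. By Corollary \ref{cor:open}, they are joined by a path $R$ of length at most $15m$ with no internal vertex in $W\cup U_u$. Put
\[
q=\ell-e(F[u,z_u])-e(R)-e(F[z,v])\in[\ell-23m,\ell].
\]
Since $\ell$ is even and $u,v$ lie in the same part, $q$ has the parity of the $(z_u,y_u)$-paths. Hence $H[U_u\cup\{z_u\}]$ contains a $(z_u,y_u)$-path $Q$ of length $q$.

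The paths $F[u,z_u]$ and $F[z,v]$ lie in $Z\setminus I$ and in different units. The path $Q-z_u$ lies in $U_u$, and the interior of $R$ avoids $W\cup U_u$. So
\[
P=F[u,z_u]\cup Q\cup R\cup F[z,v]
\]
is a $(u,v)$-path of length $\ell$ that avoids $I$. Its heavy internal vertices lie in at most two branches, so they are not roots and have at most $2M$ descendants in total. Its other internal vertices have at most $\ell m^3\le M$ descendants in total. Thus $\mathcal P\cup\{P\}$ satisfies \ref{C1}--\ref{C3}, contrary to the maximality of $\mathcal P$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The case $s=t=2$ of Theorem \ref{thm:main} contains Mader's conjecture, and alternative \ref{A2} of Theorem \ref{thm:ind} is Thomassen's conjecture with a cubic bound. The exponent $3$ was chosen to keep Lemma \ref{lem:core} short; the optimal exponent is $2$ by \cite{GHLPW,LTWY}. The hypothesis of $K_{s,t}$-freeness is used only in Lemmas \ref{lem:start} and \ref{lem:core}.

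Hou, Jin, Yang and Yang \cite{HJYY} also prove results on consecutive even cycle lengths, which we do not address. Each use of the second outcome of Lemma \ref{lem:reduce} doubles all lengths. This preserves balance, but not intervals of even integers. It would be interesting to find a reduction to bounded degree that also applies to those problems.

\end{document}
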